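\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\aQl}{\overline{\mathbb{Q}}_\ell}
\newcommand{\aFl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Fm}{\mathfrak{m}}

\title{Deformation rings and dihedral mod $\ell$ sheaves\\ in constant field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
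\maketitle

\begin{abstract}
Let $X$ be a curve over $\F_q$ and let $X_n$ be its base change to $\F_{q^n}$. B\"ockle and Khare proved that the deformation rings of a geometrically irreducible mod $\ell$ representation of $\pi_1(X_n)$ stabilize in prime-to-$\ell$ towers, and they described the limit in $\ell$-power towers. We obtain the behavior in both towers from one elementary lemma on cocycles. The proof of stabilization uses no obstruction theory and no spectral sequence.

We also give a short proof of their count of dihedral sheaves. Their formula needs a correction, which doubles its leading term, and we prove the corrected formula.
\end{abstract}

\section{Introduction}

\subsection{Sheaves fixed by Frobenius}

Fix a smooth, projective, geometrically connected curve $X$ of genus $g$ over $\F_q$, and a prime $\ell\nmid q$. Write $X_n$ and $\overline X$ for the base changes to $\F_{q^n}$ and $\overline\F_q$, and put $\Delta=\pi_1(\overline X)$. For $g\ge2$, Drinfeld \cite{Drinfeld} computed the number $T_n$ of irreducible two-dimensional $\ell$-adic representations of $\Delta$ fixed by the $n$-th power of Frobenius. It is asymptotic to $q^{(4g-3)n}$. Yu \cite{Yu} has since treated all ranks.

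B\"ockle and Khare \cite{BK} ask for the corresponding number $\overline T_n$ of mod $\ell$ representations. They prove three theorems in this direction, and we know of no other proofs of them in the literature.

\subsection{Results}

The first theorem, \cite[Thm.~2.3]{BK}, says that universal deformation rings stabilize in prime-to-$\ell$ towers. It answers the function field case of a question of Hida. The original proof compares tangent spaces and obstruction groups by means of the Hochschild--Serre spectral sequence. We instead extend each lift from the smaller group to the larger one by an explicit formula. The whole proof consists of Lemmas~\ref{Lem-Fixed} and~\ref{Lem-Extend} and one further paragraph, and it gives a slightly stronger statement, Theorem~\ref{Thm-PrimeToEll}.

The second theorem, \cite[Thm.~2.7]{BK}, concerns $\ell$-power towers. Its original proof rests on a separate six-part descent lemma. In Theorem~\ref{Thm-EllPower} the same two lemmas replace it. The assertions about the individual rings in that theorem use results of de Jong, Gaitsgory, Lafforgue and Deligne. In particular finite flatness is quoted here, as it is in \cite{BK}. None of these results enters the proofs of the other two theorems.

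The third theorem, \cite[Thm.~3.13]{BK}, counts dihedral representations and so bounds $\overline T_n$ from below. It is not correct as printed, mainly because each double cover of $\overline X$ has two models over $\F_{q^n}$ and only one is counted. Theorem~\ref{Thm-Dihedral} is the corrected exact formula. Proposition~\ref{Prop-OneCover} proves what the printed expression does count, and \S\ref{Sub-Compare} compares the two.

\subsection{Related work}

Lemma~\ref{Lem-Fixed} is modeled on the theorem of Burnside and Hall that the automorphisms of an $\ell$-group acting trivially on its Frattini quotient form an $\ell$-group. Such arguments were used in deformation theory by Boston \cite{Boston}. That theorem also underlies \cite[Lem.~2.6(5)]{BK}, which is the closest precedent but is not applied there to prime-to-$\ell$ towers. The action of Frobenius on deformations of a representation of $\Delta$ was studied by de Jong \cite{deJong}, and later in \cite{Litt,EK}.

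In \S\ref{Sec-Dihedral} we follow \cite{BK} in counting inducing characters by class field theory, and Lemma~\ref{Lem-Valuation} is their Proposition~3.1 with signs allowed. Their analysis of commutator subgroups is replaced by the argument of Lang's theorem \cite{Lang}.

\section{Universal deformation rings in towers}

Choose a lift $\phi\in\pi_1(X)$ of Frobenius, so that $\pi_1(X)=\Delta\rtimes\phi^{\hZ}$. For a closed subgroup $Z\subset\hZ$ put $G_Z=\Delta\rtimes\phi^Z$. Thus $\pi_1(X_n)=G_{n\hZ}$. Put $\hZ'=\prod_{r\ne\ell}\Z_r\subset\hZ$.

Let $\F$ be a finite field of characteristic $\ell$, and let $\bar\rho\colon\pi_1(X)\to\GL_m(\F)$ be continuous. The letter $A$ denotes an Artin local ring with residue field $\F$, and $\Fm$ denotes the maximal ideal of the ring at hand. A \emph{lift on $G_Z$} is a continuous homomorphism $G_Z\to\GL_m(A)$ that reduces to $\bar\rho|_{G_Z}$. A deformation is a lift up to conjugation by the $\ell$-group $1+M_m(\Fm)$. If $\bar\rho|_\Delta$ is absolutely irreducible, the deformations on $G_Z$ are represented by a complete noetherian local ring \cite{Mazur}.

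Since $\Delta$ is topologically finitely generated, the set $Z^1(\Delta,\ad\bar\rho)$ of continuous cocycles is finite. An element $\sigma\in\ker\bar\rho$ permutes it by sending $\xi$ to $\delta\mapsto\xi(\sigma\delta\sigma^{-1})$. So we can fix an integer $e\ge1$ such that
\[
\bar\rho(\phi^e)=1\quad\text{and}\quad\phi^e\text{ fixes every element of }Z^1(\Delta,\ad\bar\rho).
\]
Let $n_0$ be the prime-to-$\ell$ part of $e$.

\begin{Lem}\label{Lem-Fixed}
If $\Fm^{k+1}=0$, then every lift $\rho\colon\Delta\to\GL_m(A)$ satisfies $\rho(\phi^a\delta\phi^{-a})=\rho(\delta)$ for all $\delta\in\Delta$ and $a\in e\ell^k\hZ$.
\end{Lem}

\begin{proof}
The $a$ with this property form a closed subgroup, so it suffices to treat $a=e\ell^k$. The case $k=0$ is clear. Let $k\ge1$ and $\sigma=\phi^{e\ell^{k-1}}$. By induction, applied to $A/\Fm^k$, we have
\[
\rho(\sigma\delta\sigma^{-1})=(1+\xi(\delta))\rho(\delta)\quad\text{with}\quad\xi\in Z^1(\Delta,\ad\bar\rho)\otimes_\F\Fm^k.
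\]
As $\sigma$ fixes $\xi$, iteration gives $\rho(\sigma^i\delta\sigma^{-i})=(1+i\xi(\delta))\rho(\delta)$. Take $i=\ell$, which kills $\Fm^k$.
\end{proof}

\begin{Lem}\label{Lem-Extend}
Suppose that $\Fm^{k+1}=0$, and let $Z\subset\hZ$ and $U\subset e\ell^k\hZ$ be closed subgroups. Then restriction is a bijection from the lifts on $G_{Z+U}$ that are trivial on $\phi^U$ to the lifts on $G_Z$ that are trivial on $\phi^{Z\cap U}$.
\end{Lem}

\begin{proof}
We have $G_{Z+U}=G_Z\,\phi^U$ and $G_Z\cap\phi^U=\phi^{Z\cap U}$. The inverse sends $\rho$ to the well-defined continuous map
\[
x\phi^u\longmapsto\rho(x)\qquad(x\in G_Z,\ u\in U).
\]
This map lifts $\bar\rho$, because $\bar\rho(\phi^u)=1$. It is a homomorphism, because conjugation by $\phi^u$ fixes $\rho|_\Delta$ by Lemma~\ref{Lem-Fixed} and fixes $\phi^Z$ pointwise.
\end{proof}

\begin{Thm}\label{Thm-PrimeToEll}
Assume that $\bar\rho|_\Delta$ is absolutely irreducible, and let $R_n$ be the universal deformation ring of $\bar\rho|_{\pi_1(X_n)}$. Then the canonical map
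\[
R_n\longrightarrow R_{\gcd(n,n_0)\ell^j}
\]
is an isomorphism for every $n\ge1$, where $\ell^j$ is the $\ell$-part of $n$. In particular $R_n\to R_{n_0}$ is an isomorphism whenever $n_0\mid n$ and $\ell\nmid n$.
\end{Thm}

\begin{proof}
Take $Z=n\hZ$ and $U=n_0\hZ'$. Then $Z+U=\gcd(n,n_0)\ell^j\hZ$, and $U\subset e\ell^k\hZ$ for all $k$. The groups $\phi^U$ and $\phi^{Z\cap U}$ have order prime to $\ell$, and a lift defined on either of them maps it into the $\ell$-group $1+M_m(\Fm)$. So the triviality conditions in Lemma~\ref{Lem-Extend} hold automatically, and restriction from $G_{Z+U}$ to $G_Z$ is bijective on lifts to every $A$. It commutes with conjugation, so it is bijective on deformations.
\end{proof}

\begin{Rem}
Irreducibility served only to make the rings $R_n$ exist. For framed deformation rings the theorem holds for every $\bar\rho$, and with any topologically finitely generated profinite group in place of $\Delta$.
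\end{Rem}

For $\ell$-power towers we fix determinants. Let $R^0(Z)$ be the universal ring for those deformations on $G_Z$ whose determinant is the Teichm\"uller lift of $\det\bar\rho$. The rings
\[
R^0_n=R^0(n\hZ),\qquad R^0_{n\ell^\infty}=R^0(n\hZ'),\qquad R^0_\infty=R^0(0)
\]
belong to the base changes of $X$ to $\F_{q^n}$, to $\bigcup_t\F_{q^{n\ell^t}}$ and to $\overline\F_q$.

\begin{Thm}\label{Thm-EllPower}
Assume that $\bar\rho|_\Delta$ is absolutely irreducible, that $\ell\nmid m$, and that $\ell>2$ or $m\le2$. Let $n\ge1$.
\begin{enumerate}
\item $R_n^0$ is finite and flat over $\Z_\ell$, and it is reduced.
\item The map $R^0_{n\ell^\infty}\to\varprojlim_tR^0_{n\ell^t}$ is an isomorphism, and the images of the $\Spec R^0_{n\ell^t}$ have Zariski dense union in $\Spec R^0_{n\ell^\infty}$.
\item If $n_0\mid n$, the map $R^0_\infty\to R^0_{n\ell^\infty}$ is an isomorphism.
\item $R^0_\infty$ is a power series ring over $W(\F)$ in $\dim H^1(\Delta,\ad^0\bar\rho)=(2g-2)(m^2-1)$ variables.
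\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $\Fm^{k+1}=0$ in $A$, and put $U=e\ell^k\hZ$. Let $\rho$ be a lift with the fixed determinant, defined at $\phi^u$ for some $u\in U$. By Lemma~\ref{Lem-Fixed}, $\rho(\phi^u)$ commutes with $\rho(\Delta)$, which spans $M_m(A)$ by Nakayama's lemma. So $\rho(\phi^u)$ is a scalar in $1+\Fm$. Its $m$-th power is $1$, so it equals $1$. Once more the conditions in Lemma~\ref{Lem-Extend} are automatic, and the extension given there preserves the determinant condition. Hence, for $Z_1\subset Z_2$,
\begin{equation}\label{Eq-Level}
Z_1+e\ell^k\hZ=Z_2+e\ell^k\hZ\quad\Longrightarrow\quad R^0(Z_1)/\Fm^{k+1}\xrightarrow{\ \sim\ }R^0(Z_2)/\Fm^{k+1}.
\end{equation}
For $n_0\mid n$ this applies to $0\subset n\hZ'$ for all $k$, which proves part~3. For any $n$ it applies to $n\hZ'\subset n\ell^t\hZ$ once $t$ is large in terms of $k$, which proves the isomorphism in part~2. The density then follows from part~1: a function vanishing on every $\Spec R^0_{n\ell^t}$ is zero in each of these reduced rings, hence in their limit.

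Parts 1 and 4 are proved by the standard arguments, essentially as in \cite{BK}. Finite flatness of $R_n^0$ under our hypotheses is the theorem of de Jong \cite[\S3]{deJong} for $m\le2$, completed by Gaitsgory \cite{Gaitsgory} for $\ell>2$. For reducedness it thus suffices to see that the Artin ring $R_n^0[1/\ell]$ has no non-zero tangent vector. A point of it gives an $\ell$-adic representation $\rho$, irreducible on $\Delta$ and with determinant of finite order. As $R^0_n$ is generated by traces \cite[\S1.8]{Mazur}, the tangent space at this point embeds in $H^1(\pi_1(X_n),\ad^0\rho)$. As $H^0(\Delta,\ad^0\rho)=0$, that group embeds in $H^1(\overline X,\ad^0\rho)^{\phi^n}$. Now $\rho$ is pure of weight $0$ by \cite[Thm.~VII.6]{Lafforgue}, so $H^1(\overline X,\ad^0\rho)$ is pure of weight $1$ by \cite{WeilII} and has no invariants.

Finally, $\ad^0\bar\rho$ is self-dual and has no $\Delta$-invariants, since $\ell\nmid m$. By Poincar\'e duality $H^2(\overline X,\ad^0\bar\rho)$ vanishes, and so does its subgroup $H^2(\Delta,\ad^0\bar\rho)$. Hence $R_\infty^0$ is a power series ring in $\dim H^1$ variables \cite[\S1.6]{Mazur}. The Grothendieck--Ogg--Shafarevich formula gives $\dim H^1=(2g-2)(m^2-1)$.
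\end{proof}

\section{The dihedral count}\label{Sec-Dihedral}

In this section $\ell$ is odd and $g\ge2$. The field $E$ is $\aQl$ or $\aFl$, with the discrete topology, and all representations over $E$ are continuous.

\subsection{$\ell$-parts of class numbers}

Let $v$ be the valuation of $\aQl$ with $v(\ell)=1$. Congruences are modulo the maximal ideal of its valuation ring.

\begin{Lem}\label{Lem-Valuation}
Let $\theta_1,\dots,\theta_r\in\aQl$ be units, none of them a root of unity, and let $\epsilon_i\in\{\pm1\}$. Let $M$ be the least common multiple of the orders of the $\theta_i$ in $\aFl^*$. For $n\ge1$ put $d=\gcd(n,M)$ and $j=v(n)$. Then
\[
\ell^{\,v\left(\prod_i(1-\epsilon_i\theta_i^n)\right)}=N_{d,j}\,\ell^{g_dj},\qquad g_d=\#\{i\mid\epsilon_i\theta_i^d\equiv1\},
\]
where $N_{d,j}$ depends only on $d$ and $j$, and is independent of $j$ for large $j$.
\end{Lem}

\begin{proof}
Consider one factor $1-\epsilon\theta^n$. As $\theta^n$ and $\theta^d$ have the same order in $\aFl^*$, the factor is a unit unless $\epsilon\theta^d\equiv1$. In that case write $\theta=\omega u$, with $u\equiv1$ and $\omega$ a root of unity of order prime to $\ell$. Then $\epsilon\omega^n=1$, and the factor is $1-u^n$. It has the same valuation as $1-u^{\ell^j}$, because $(1-x^s)/(1-x)\equiv s$ for $x\equiv 1$. For large $j$ this valuation is $v(\log u^{\ell^j})=j+v(\log u)$.
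\end{proof}

\subsection{Induced representations up to twisting}

Fix $n$, and put $G=\pi_1(X_n)$, $F=\phi^n$ and $\hD=\Hom(\Delta,E^*)$. By a \emph{class} we mean a two-dimensional representation of $G$ that is irreducible on $\Delta$, taken up to isomorphism and twisting by characters of $G/\Delta$. A class is \emph{dihedral} if it is induced from a subgroup of index $2$. Let $D_n(E)$ be the number of dihedral classes.

Every $F$-fixed irreducible representation of $\Delta$ extends to $G$: an intertwiner for $F$ normalizes the finite image, so it can be scaled to have finite order. By Schur's lemma the extension is unique up to a character of $G/\Delta$; compare \cite[1.2]{Deligne}. So classes correspond to the $F$-fixed irreducible representations of $\Delta$ of dimension two.

We use unramified class field theory in the following form \cite{KatzLang}. For a smooth projective geometrically connected curve $Y$ over $\F_{q^n}$, the group $\pi_1(\overline Y)^{\mathrm{ab}}$ is a product, over all primes $r$, of finite free $\Z_r$-modules, and its Frobenius coinvariants are $\Pic^0(Y)(\F_{q^n})$. Hence the number $h(Y)$ of Frobenius-fixed characters $\pi_1(\overline Y)\to E^*$ is the order of $\Pic^0(Y)(\F_{q^n})$ if $E=\aQl$, and the prime-to-$\ell$ part of this order if $E=\aFl$. It also follows that $2$ and $F-1$ are injective on $\Delta^{\mathrm{ab}}$, and therefore surjective on $\hD$.

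\begin{Lem}\label{Lem-Lang}
Let $\mathcal O$ be a transitive $\hD$-set with finite stabilizer $W$, equipped with a compatible action of $F$. Then $F$ has exactly $h(X_n)$ fixed points in $\mathcal O$.
\end{Lem}

\begin{proof}
Since $F-1$ is surjective on $\hD$, any point can be translated to a fixed point. The fixed points then correspond to $(F-1)^{-1}(W)/W$. By surjectivity again, this group has order $\#\ker(F-1)=h(X_n)$.
\end{proof}

\begin{Prop}\label{Prop-OneCover}
Let $Y\to X_n$ be a geometrically connected \'etale double cover. Exactly $\frac12(h(Y)-h(X_n))$ classes are induced from $\pi_1(Y)$.
\end{Prop}

\begin{proof}
Put $\Delta_Y=\pi_1(\overline Y)$ and choose $\sigma\in\Delta\setminus\Delta_Y$. The characters of $\pi_1(Y)$ restrict to exactly $h(Y)$ characters $\chi$ of $\Delta_Y$, the Frobenius-fixed ones. The representation induced to $G$ restricts on $\Delta$ to $\Ind_{\Delta_Y}^\Delta\chi$. This is irreducible if and only if $\chi\ne\chi^\sigma$, and it determines and is determined by the pair $\{\chi,\chi^\sigma\}$. The $\sigma$-invariant characters of $\Delta_Y$ are those that extend to $\Delta$. They form one $\hD$-orbit, with stabilizer of order $2$. By Lemma~\ref{Lem-Lang}, exactly $h(X_n)$ of them are Frobenius-fixed.
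\end{proof}

It remains to find the classes that are induced from several covers. For an irreducible two-dimensional representation $V$ of $\Delta$, put $W(V)=\{\lambda\in\hD\mid V\otimes\lambda\cong V\}$. Each such $\lambda$ occurs in $\End V$, and $\lambda^2=1$ by taking determinants. So $W(V)$ is a subspace of $H^1(\Delta,\Z/2)$ of dimension at most $2$.

\begin{Lem}\label{Lem-Klein}
Let $W\subset H^1(\Delta,\Z/2)$ be a plane with basis $\beta,\gamma$. The $V$ with $W(V)=W$ form one $\hD$-orbit if $\beta\cup\gamma=0$, and there are none otherwise.
\end{Lem}

\begin{proof}
Let $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. If $W(V)=W$, then $V$ is induced from $\ker\beta$, and on that subgroup it is of the form $\chi\oplus(-1)^\gamma\chi$. An element with $\beta=1$ and $\gamma=0$ acts by an antidiagonal matrix, which is a multiple of $s$ once we rescale a basis vector. Thus
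\[
V(\delta)=f(\delta)\,t^{\gamma(\delta)}s^{\beta(\delta)}
\]
for a continuous function $f\colon\Delta\to E^*$. Conversely, this formula defines a representation if and only if $f(\delta\delta')=(-1)^{\beta(\delta)\gamma(\delta')}f(\delta)f(\delta')$. That representation is irreducible, and conjugation by $s$ and $t$ shows that $W(V)=W$. Any two solutions $f$ differ by an element of $\hD$. A solution exists if and only if $\beta\cup\gamma$ vanishes in $H^2(\Delta,E^*)$. Since $\hD$ is $2$-divisible, $H^2(\Delta,\pm1)$ injects into that group.
\end{proof}

We call $W$ \emph{isotropic} if $\beta\cup\gamma=0$. By the lemma this does not depend on the basis.

\subsection{The $\ell$-adic and mod $\ell$ formulas}

Let $B_n$ be the set of non-zero elements of $H^1(\Delta,\Z/2)^{\phi^n}$, and put $b_n=\#B_n$. Let $\kappa_n$ be the number of isotropic planes contained in $H^1(\Delta,\Z/2)^{\phi^n}$. Both numbers are periodic in $n$ and independent of $\ell$.

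A non-zero $\beta$ lies in $B_n$ exactly when the length $n_\beta$ of its Frobenius orbit divides $n$. It then has two extensions to a quadratic character of $\pi_1(X_n)$, and so defines two covers $Y^\pm_{\beta,n}$ of genus $2g-1$. We take $Y^+_{\beta,n}$ to be the base change of a fixed cover of $X_{n_\beta}$. These $2b_n$ curves are all the geometrically connected \'etale double covers of $X_n$.

The Frobenius maps of $Y^+_{\beta,n}$ and $Y^-_{\beta,n}$ differ by the covering involution. Let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues of $X$. Let $\theta_{\beta,1},\dots,\theta_{\beta,2g-2}$ be $n_\beta$-th roots of the Frobenius eigenvalues on the anti-invariant part of $H^1$ of $Y^+_{\beta,n_\beta}$. By Weil's theorem all these numbers are $\ell$-adic units of complex absolute value $q^{1/2}$, and
\begin{align*}
\#\Pic^0(X_n)(\F_{q^n})&=\prod_i(1-\alpha_i^n)=q^{gn}(1-c_n)^{2g},\\
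\#\Pic^0(Y^\pm_{\beta,n})(\F_{q^n})&=\prod_i(1-\alpha_i^n)\prod_i(1\mp\theta_{\beta,i}^n)=q^{(2g-1)n}(1-c^\pm_{\beta,n})^{4g-2},
\end{align*}
with real numbers $c_n$ and $c^\pm_{\beta,n}$ of absolute value at most $q^{-n/2}$. Lemma~\ref{Lem-Valuation} gives the $\ell$-parts of these two orders as
\[
N_{d,j}\,\ell^{g_dj}\qquad\text{and}\qquad N^\pm_{\beta,d_\beta,j}\,\ell^{g^\pm_{\beta,d_\beta}j}.
\]
Here $j=v(n)$, $d=\gcd(n,M)$ and $d_\beta=\gcd(n,M_\beta)$, for integers $M$ and $M_\beta$ that are prime to $\ell$ and independent of $n$. We have $0\le g_d\le2g$ and $0\le g^\pm_{\beta,d_\beta}\le4g-2$, and the constants $N$ are independent of $j$ for large $j$.

\begin{Thm}\label{Thm-Dihedral}
For all $n\ge1$,
\begin{equation}\label{Eq-Count}
D_n(E)=\frac12\sum_{\beta\in B_n,\,\pm}h(Y^\pm_{\beta,n})-(b_n+2\kappa_n)\,h(X_n).
\end{equation}
Explicitly:
\begin{enumerate}
\item The number $D_n(\aQl)$ equals
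\[
q^{(2g-1)n}\Big(\frac12\sum_{\beta\in B_n,\,\pm}(1-c^\pm_{\beta,n})^{4g-2}-(b_n+2\kappa_n)\frac{(1-c_n)^{2g}}{q^{(g-1)n}}\Big).
\]
\item The number $D_n(\aFl)$ equals
\[
q^{(2g-1)n}\Big(\frac12\sum_{\beta\in B_n,\,\pm}\frac{(1-c^\pm_{\beta,n})^{4g-2}}{N^\pm_{\beta,d_\beta,j}\,\ell^{g^\pm_{\beta,d_\beta}j}}-(b_n+2\kappa_n)\frac{(1-c_n)^{2g}}{q^{(g-1)n}N_{d,j}\,\ell^{g_dj}}\Big).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\rho$ represent a class, and put $V=\rho|_\Delta$. By Clifford theory, the subgroups of index $2$ from which $\rho$ is induced are the kernels of the characters $\eta\ne1$ with $\rho\otimes\eta\cong\rho$. Restriction maps these characters bijectively to the non-zero elements of $W(V)^F$. It is injective by Schur's lemma. For surjectivity, extend $\lambda\in W(V)^F$ to a character $\tilde\lambda$ of $G$. Then $\rho\otimes\tilde\lambda$ and $\rho$ both extend $V$, so they differ by a character of $G/\Delta$.

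A dihedral class is therefore induced from exactly one of the covers $Y^\pm_{\beta,n}$, unless $W(V)$ is a plane in $H^1(\Delta,\Z/2)^F$, in which case it is induced from three. By Lemmas~\ref{Lem-Klein} and~\ref{Lem-Lang}, there are $\kappa_nh(X_n)$ classes of the second kind. Summing Proposition~\ref{Prop-OneCover} over the $2b_n$ covers gives
\[
\frac12\sum_{\beta\in B_n,\,\pm}h(Y^\pm_{\beta,n})-b_nh(X_n)=D_n(E)+2\kappa_nh(X_n).
\]
This is \eqref{Eq-Count}. Parts 1 and 2 follow by substituting the class numbers and their $\ell$-parts.
\end{proof}

\section{Further remarks}

\subsection{Comparison with the printed formula}\label{Sub-Compare}

The expression in \cite[Thm.~3.13(1)]{BK} is the sum of the numbers in Proposition~\ref{Prop-OneCover} over the covers $Y^+_{\beta,n}$ alone. The proposition shows that the constants $e_\beta\in\{1,2\}$ occurring there all equal $2$. The same description applies to \cite[Thm.~3.13(2)]{BK}, once a factor $q^{-(g-1)n}$ is restored in its second term.

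Twisting does not change the subgroups from which a representation is induced, so the covers $Y^-_{\beta,n}$ cannot be left out. The leading coefficient of $D_n(\aQl)$ is thus $b_n$ and not $b_n/2$. The term $2\kappa_nh(X_n)$, which removes repetitions, is also absent from \cite{BK}.

For example, let $g=2$, let $q$ be odd, and suppose that all $2$-torsion of the Jacobian is rational over $\F_{q^n}$. The cup product is the Weil pairing, so $b_n=\kappa_n=15$. Each Prym variety is an elliptic curve, which together with its quadratic twist has $2(q^n+1)$ points. Hence
\[
D_n(\aQl)=15\,(q^n-2)\,\#\Pic^0(X_n)(\F_{q^n})\sim15\,q^{3n},
\]
whereas the printed expression is asymptotic to $\frac{15}2q^{3n}$.

\subsection{The ratio $\overline T_n/T_n$}

Twisting also bears on the first half of \cite[Conj.~1.3]{BK}, which predicts that $\overline T_n/T_n\to1$ for $n$ prime to $\ell$. Let $\ell$ be odd and $g\ge2$. The $\phi^n$-fixed characters $\Delta\to\aQl^*$ of $\ell$-power order act on the representations counted by $T_n$. They act freely, since self-twists have order at most $2$, and they do not change the reduction. (That the full class number divides $T_n$ is proved in \cite[Thm.~1.1]{Yu}.) Every representation counted by $\overline T_n$ is such a reduction, by Theorem~\ref{Thm-EllPower}(1). So $\overline T_n\le T_n/(N_{d,j}\ell^{g_dj})$. The denominator is at least $\ell$ whenever $M\mid n$, and $M$ is prime to $\ell$. The prediction therefore fails in this form. This argument does not affect the second half of the conjecture, in which representations are counted up to all twists.

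\end{document}
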